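\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Lie}{\mathcal L}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ddbar}{\sqrt{-1}\,\partial\bar\partial}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}

\title[Volume forms and Steinness]
{Steinness from the Volume Form of a Complete K\"ahler--Ricci Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ganguly's theorem that a relatively compact
domain in a Stein manifold is Stein if and only if it carries a complete
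expanding K\"ahler--Ricci soliton with complete soliton field. Along any
complete K\"ahler--Ricci flow on such a domain that exists for all time,
the logarithm of the normalized volume form decreases to an exhaustion
function, which becomes strictly plurisubharmonic after a bounded
correction. All the estimates come from one maximum principle, which is
proved here.
\end{abstract}

\maketitle

\section{Introduction and Main Results}\label{sec:intro}

By a theorem of Mok--Yau~\cite{MY}, the bounded domains in $\C^n$ that
carry a complete negative K\"ahler--Einstein metric are exactly the
pseudoconvex ones. Ganguly~\cite{G} recently showed that the Einstein
equation may be relaxed to the equation of an expanding soliton,
\begin{equation}\label{eq:soliton}
\Ric_\omega+K\omega=\Lie_Y\omega,\qquad K>0,
\end{equation}
in which $Y$ is a real holomorphic vector field. The purpose of this note
is to give a simpler proof of his result.

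\begin{theorem}[{\cite[Theorem~1.1]{G}}]\label{thm:main}
For a domain $\Omega\Subset Z$ in a Stein manifold of dimension $n\ge1$,
the following conditions are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Omega$ is Stein.
\item Equation \eqref{eq:soliton} holds on $\Omega$ for some complete
K\"ahler metric $\omega$, some complete real holomorphic vector field
$Y$, and some $K>0$.
\end{enumerate}
\end{theorem}

Here, as in \cite{G}, the implication (i)$\Rightarrow$(ii) is the
existence theorem of Mok--Yau, with $Y=0$. The content of
Theorem~\ref{thm:main} is the converse. A soliton as in (ii) generates a
solution of the K\"ahler--Ricci flow
\begin{equation}\label{eq:KRF}
\partial_t\omega(t)=-\Ric_{\omega(t)}
\end{equation}
that is complete at every time $t\ge0$, and we use nothing else about it.

\begin{theorem}\label{thm:flow}
Let $\Omega\Subset Z$ be a domain in a complex manifold, and assume that
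some neighborhood of $\overline\Omega$ can be holomorphically immersed in
$\C^N$. If \eqref{eq:KRF} has a complete solution on
$\Omega\times[0,\infty)$, then $\Omega$ is Stein.
\end{theorem}

The proof exhibits an exhaustion function. Let $\beta$ be a small
multiple of the metric induced by the immersion, and put
\[
F=\log\frac{\omega(t)^n}{(t\beta)^n}.
\]
We show that $F$ is nonnegative and nonincreasing in $t$, and that
$e^{-F}$ is Lipschitz with respect to $\beta$, uniformly in $t$.
Completeness forces $e^{-F}$ to vanish at the boundary, so
$\lim_{t\to\infty}F$ is an exhaustion. Averaging \eqref{eq:KRF} in time
shows that its Levi form is at least $\Ric_\beta$.

The proof in \cite[Section~3]{G} is by contradiction. It starts from a
scalar curvature bound \cite{CMMR} and a parabolic Schwarz lemma
\cite{Lee}, localizes by the Docquier--Grauert theorem \cite{DG}, and
constructs analytic discs approaching the boundary. It then bounds their
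areas, follows their Dirichlet potentials along the soliton flow, and
applies the Brezis--Merle inequality \cite{BM} to find curves of bounded
length. In our proof the localization, the discs and the potential theory
are absent. The two initial estimates are retained, but they and the
Lipschitz bound are three cases of Lemma~\ref{lem:max}. Apart from
textbook formulas, the only result quoted in the proof of
Theorem~\ref{thm:flow} is the solution of the Levi problem.

The techniques have known sources. Lemma~\ref{lem:rho} is Perelman's
\cite[Lemma~8.3(a)]{P}. Its use in a maximum principle without curvature
bounds, and the inequality $R\ge-n/t$, are due to Chen \cite{Chen}; see
also \cite[Lemma~5.1]{HLTT}. The lower bound $\omega(t)\ge t\beta$ is a
form of \cite[Lemma~2.1]{Lee}, and the long-time limit of $\omega(t)/t$ is
used in \cite{HLTT} to construct Einstein metrics. Lemma~\ref{lem:grad} is
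a gradient estimate of Li--Yau type \cite{LY}. Mok--Yau applied a gradient
estimate to the volume form in order to prove completeness. The closest
precedent for our computation is the parabolic version of this in
\cite[Proposition~4.12]{G}, which concerns particular flows on strongly
pseudoconvex subdomains of a domain already known to be Stein. In both
works, pseudoconvexity gives growth of the volume form, and the gradient
estimate then gives completeness. Our observation is that the estimate
holds for every complete flow, with no information about the boundary, so
that these implications can be reversed.

Section~\ref{sec:prelim} contains the conventions and the cutoff at
infinity. The estimates are proved in Section~\ref{sec:estimates}, and the
two theorems in Section~\ref{sec:stein}.

\section{Conventions and Preliminaries}\label{sec:prelim}

Manifolds and domains are connected, of complex dimension $n\ge1$. For a
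K\"ahler form $\omega=\sqrt{-1}\,g_{j\bar k}\,dz^j\wedge d\bar z^k$ we set
\[
\Ric_\omega=-\ddbar\log\det(g_{j\bar k}),\qquad
R=\tr_\omega\Ric_\omega,\qquad
\Delta=g^{j\bar k}\partial_j\partial_{\bar k}.
\]
The associated Riemannian metric $g$ has $\Delta_g=2\Delta$ and
$|\nabla u|^2=2|\partial u|^2$ for real $u$. A \emph{complete flow} is a
smooth solution of \eqref{eq:KRF} such that every $\omega(t)$ is a
complete K\"ahler metric. No curvature bound is assumed. Along a flow,
unmarked norms and operators refer to $\omega(t)$, and
$P=\partial_t-\Delta$. We have $\partial_tg=-\Ric_g$ and the standard
identities
\begin{equation}\label{eq:evolution}
\partial_t\log\det(g_{j\bar k})=-R=\Delta\log\det(g_{j\bar k}),
\qquad PR=|\Ric_\omega|^2\ge\frac{R^2}{n}.
\end{equation}
In Bochner's formula the Ricci term cancels against the variation of the
metric. Thus, for real $w$,
\begin{equation}\label{eq:bochner}
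P|\partial w|^2
=\langle\nabla Pw,\nabla w\rangle-\tfrac12|\nabla^2w|^2
\le2|\partial Pw|\,|\partial w|-\tfrac1n(\Delta w)^2 .
\end{equation}

We quote two theorems.
\begin{itemize}
\item \emph{The Levi problem} (Grauert \cite{Gr}, together with Richberg's
smoothing theorem \cite{Ri}). A complex manifold is Stein if it has a
continuous exhaustion function $\psi$ such that $\ddbar\psi$ dominates a
K\"ahler form in the sense of currents.
\item \emph{The Mok--Yau theorem} \cite[Main Theorem and \S3]{MY}. A
relatively compact Stein domain in a Stein manifold has a complete
K\"ahler metric with $\Ric_\omega=-\omega$. (For $n=1$ this is a multiple
of the Poincar\'e metric.) We use this only for (i)$\Rightarrow$(ii).
\end{itemize}

We also need Perelman's cutoff function, and include its construction.

\begin{lemma}\label{lem:rho}
For a complete flow on $M\times[0,T]$ there is a continuous proper function
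$\rho:M\times[0,T]\to[0,\infty)$ with the following property. Near each
point there is a smooth function $\tilde\rho\ge\rho$ which, at that point,
satisfies $\tilde\rho=\rho$, $|\partial\tilde\rho|\le1$ and
$P\tilde\rho\ge-1$.
\end{lemma}

\begin{proof}
Let $d(x,t)$ be the $g(t)$-distance from $x$ to a fixed point $o$. Closed
$g(t_0)$-balls are compact, and $g(t)\to g(t_0)$ uniformly on them as
$t\to t_0$. Hence $d$ is continuous and proper. In particular, $\Ric_g$ is
bounded on $\{d\le1\}$.

Suppose that $\ell=d(x_1,t_1)\ge1$. Working with $g(t_1)$, let
$\gamma:[0,\ell]\to M$ be a minimizing geodesic from $o$ to $x_1$, extend
each small $v\in T_{x_1}M$ to a parallel field $v(s)$ along $\gamma$, and
put $\phi(s)=\min\{s,1\}$. Define $\tilde d(\exp_{x_1}v,t)$ to be the
$g(t)$-length of the curve $s\mapsto\exp_{\gamma(s)}(\phi(s)v(s))$. Then
$\tilde d$ is smooth and $\tilde d\ge d$, with equality at $(x_1,t_1)$. At
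that point the variation formulas for length give $|\nabla\tilde d|=1$ and
\[
\partial_t\tilde d=-\frac12\int_0^\ell\Ric_g(\gamma',\gamma')\,ds,\qquad
\Delta_g\tilde d=2n-1-\int_0^\ell\phi^2\Ric_g(\gamma',\gamma')\,ds .
\]
So $2P\tilde d=1-2n-\int_0^1(1-s^2)\Ric_g(\gamma',\gamma')\,ds$ is bounded
below independently of $(x_1,t_1)$. Take $\rho=c\,\eta(d)$ with $c>0$
small, where $\eta$ is smooth and nondecreasing, $\eta=0$ on $[0,1]$, and
$\eta(s)=s$ for $s\ge2$. We may use $\tilde\rho=c\,\eta(\tilde d)$ at
points with $d\ge1$, and $\tilde\rho=0$ at the others.
\end{proof}

\section{Estimates for Complete Flows}\label{sec:estimates}

\subsection{A maximum principle}

Fix a complete flow on $M\times[0,T]$. Let $\chi:M\to[0,1]$ be a smooth
function such that, for some constant $L\ge0$,
\[
|\partial\chi|\le L,\qquad|\Delta\chi|\le L^2\qquad\text{on }M\times[0,T].
\]
Let $U$ be an open set containing the support of $\chi$, which need not be
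compact. The choice $\chi\equiv1$, $U=M$, $L=0$ is allowed.

\begin{lemma}\label{lem:max}
Let $a\ge0$ and $m>0$. Suppose that $u\in C^\infty(U\times[0,T])$ satisfies
\[
Pu\le-\frac{u^2}{m}+2\sqrt u\,|\partial u|\qquad\text{wherever }u>a .
\]
Then $t\chi^2u\le\max\{aT,\ m(1+c_mL\sqrt T)^2\}$, where
$c_m=3+4\sqrt m$.
\end{lemma}

\begin{proof}
For $0<\epsilon\le1$ put $\xi=\chi-\epsilon^2\rho$ and
$\Lambda=L+\epsilon$. The function $Q=t\max\{\xi,0\}^2u$ is continuous and
has compact support in $U\times[0,T]$. Suppose that its maximum exceeds
$aT$. At a maximum point we then have $t>0$, $0<\xi\le1$ and $u>a$.
Replacing $\rho$ by $\tilde\rho$ keeps this point a local maximum, with
the same value of $Q$. We may therefore assume that $\xi$ is smooth near
the point, and that $|\partial\xi|\le\Lambda$ and $P\xi\le\Lambda^2$ at
it. There $\xi\,\partial u=-2u\,\partial\xi$, and
\begin{align*}
0\le PQ&=\xi^2u+t\xi^2Pu+tu\bigl(2\xi P\xi+6|\partial\xi|^2\bigr)\\
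&\le u\Bigl(1-\frac Qm+4\Lambda\sqrt{TQ}+8\Lambda^2T\Bigr).
\end{align*}
This quadratic inequality gives
$\sqrt{Q/m}\le\sqrt{1+8\Lambda^2T}+4\Lambda\sqrt{mT}
\le1+c_m\Lambda\sqrt T$. Now let $\epsilon\downarrow0$.
\end{proof}

By \eqref{eq:evolution}, the lemma applies to $u=-R$ with $\chi\equiv1$,
$a=0$ and $m=n$. It gives
\begin{equation}\label{eq:scalar}
R\ge-n/t .
\end{equation}
It also gives a gradient estimate for positive solutions of the heat
equation.

\begin{lemma}\label{lem:grad}
Let $f\in C^\infty(U\times[0,T])$ be positive, with $Pf=0$ and
$\partial_t\log f\le a$ for some $a\ge0$. Then
\[
t\chi^2|\partial\log f|^2\le\max\{2aT,\ 4n(1+c_{4n}L\sqrt T)^2\}.
\]
\end{lemma}

\begin{proof}
Put $w=\log f$ and $u=|\partial w|^2$. Then $Pw=u$, so
$\Delta w=\partial_tw-u\le-u/2$ wherever $u>2a$. At such points
\eqref{eq:bochner} gives $Pu\le2\sqrt u\,|\partial u|-u^2/(4n)$. Apply
Lemma~\ref{lem:max}.
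\end{proof}

\subsection{The normalized volume form}

Let $\Omega$ be as in Theorem~\ref{thm:flow}. Choose a connected
neighborhood $V$ of $\overline\Omega$ and a holomorphic immersion
$\iota=(\iota_1,\dots,\iota_N):V\to\C^N$, scaled so that $|\iota|<1$ on
$\overline\Omega$. Set
\[
\varphi=\frac{|\iota|^2}{64nN},\qquad\beta=\ddbar\varphi .
\]
Then $\beta$ is a K\"ahler form on $V$. From now on, $C$ denotes positive
constants that depend only on $\Omega$ and $\iota$.

\begin{proposition}\label{prop:volume}
Let $\omega(t)$ be a complete flow on $\Omega\times[0,\infty)$, and put
$F=\log\bigl(\omega(t)^n/(t\beta)^n\bigr)$. For all $t>0$,
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\partial_tF\le0$;
\item $t\beta\le\omega(t)\le te^F\beta$, and in particular $F\ge0$;
\item $\sqrt t\,|\partial F|\le C(1+F)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) We have $\partial_tF=-R-n/t\le0$ by \eqref{eq:evolution} and
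\eqref{eq:scalar}.

(b) Each function $f=1+\operatorname{Re}\iota_\alpha$ is pluriharmonic,
independent of $t$, and takes values in $(0,2)$. Lemma~\ref{lem:grad} with
$\chi\equiv1$ and $a=0$ gives
$t|\partial\iota_\alpha|^2=4t|\partial f|^2\le64n$. Summing over $\alpha$
gives $t\tr_{\omega(t)}\beta\le1$. So the eigenvalues of $\omega(t)$ with
respect to $t\beta$ are at least $1$. Their product is $e^F$, so each is
at most $e^F$.

(c) For $\lambda>0$, the family $\lambda^{-1}\omega(\lambda t)$ is again a
complete flow, and its function $F$ is $F(\cdot,\lambda t)$. Since $C$ is
to be independent of the flow, it suffices to treat $t=2$.

Let $W$ be an open set that is relatively compact in a coordinate chart of
$V$, and let $\chi\in C_c^\infty(W)$ with $0\le\chi\le1$. Choose a constant
$B$ such that $b=\log\det(\beta_{j\bar k})+B\ge1$ on $W$. On
$(W\cap\Omega)\times[1,2]$ consider
\[
f=\log\det(g_{j\bar k})+B=F+n\log t+b\ge1 .
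\]
By \eqref{eq:evolution} and \eqref{eq:scalar}, $Pf=0$ and
$\partial_t\log f=-R/f\le n$. Since $\omega(t)\ge\beta$ for $1\le t\le2$,
the quantities $|\partial\chi|$, $|\Delta\chi|$ and $|\partial b|$ are
bounded independently of the flow. Apply Lemma~\ref{lem:grad} on
$M=\Omega$, with $U=W\cap\Omega$ and the time interval $[1,2]$. At $t=2$
and at points where $\chi=1$, we obtain
\[
|\partial F|\le|\partial f|+|\partial b|\le Cf+C\le C(1+F).
\]
Finitely many such sets $\{\chi=1\}$ cover the compact set
$\overline\Omega$, and (c) follows.
\end{proof}

\section{Complete Flows and Steinness}\label{sec:stein}

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
By Proposition~\ref{prop:volume}(b) and (c),
\begin{equation}\label{eq:lipschitz}
|\partial e^{-F}|_\beta\le e^{-F/2}\sqrt t\,|\partial F|
\le Ce^{-F/2}(1+F)\le C .
\end{equation}
The immersion shows that $\Omega$ is noncompact, so
$\partial\Omega\ne\varnothing$. Let $\delta$ be the distance to
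$\partial\Omega$ in $(V,\beta)$. Fix $t>0$ and $z\in\Omega$, and take a
piecewise smooth curve in $V$ from $z$ to $\partial\Omega$, stopped when
it first meets $\partial\Omega$. Its $\beta$-length is finite, while its
$\omega(t)$-length is infinite by completeness. Since
$\omega(t)\le te^F\beta$, the infimum of $e^{-F(\cdot,t)}$ along the curve
is $0$. Integrating \eqref{eq:lipschitz} along the curve, and taking the
infimum over all such curves, gives
\begin{equation}\label{eq:boundary}
e^{-F(z,t)}\le C\delta(z).
\end{equation}

By Proposition~\ref{prop:volume}(a) and (b), $F(\cdot,t)$ decreases to a
function $F_\infty:\Omega\to[0,\infty)$ as $t\to\infty$. By
\eqref{eq:lipschitz}, $F_\infty$ is continuous and the convergence is
locally uniform. By \eqref{eq:boundary}, $F_\infty\ge-\log(C\delta)$, so
$F_\infty$ is an exhaustion function of $\Omega$.

It remains to bound its Levi form. Choose $A>0$ with
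$\Ric_\beta\ge-A\beta$ on $\overline\Omega$. Equation \eqref{eq:KRF} says
that $\ddbar F=\partial_t\omega+\Ric_\beta$. Hence
\[
\ddbar\left(\frac1T\int_1^{1+T}F\,dt\right)
=\frac{\omega(1+T)-\omega(1)}{T}+\Ric_\beta
\ge-\frac{\omega(1)}{T}-A\beta .
\]
As $T\to\infty$, the averages on the left converge locally uniformly to
$F_\infty$. Thus $\ddbar F_\infty\ge-A\beta$ as currents. The function
\[
\psi=F_\infty+(A+1)\varphi
\]
is therefore a continuous exhaustion with $\ddbar\psi\ge\beta$, and
$\Omega$ is Stein by the solution of the Levi problem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If (i) holds, the Mok--Yau metric satisfies \eqref{eq:soliton} with $Y=0$
and $K=1$.

Assume (ii), and let $\Phi_s$ be the flow of $Y$, which consists of
biholomorphisms of $\Omega$. For $t\ge0$ set
\[
\omega(t)=(1+Kt)\,\Phi_{s(t)}^*\omega,\qquad s(t)=-K^{-1}\log(1+Kt).
\]
These K\"ahler metrics are complete, and \eqref{eq:soliton} gives
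\[
\partial_t\omega(t)=\Phi_{s(t)}^*(K\omega-\Lie_Y\omega)
=-\Ric_{\omega(t)} .
\]
Since $Z$ is Stein, global holomorphic functions provide local coordinates
at each of its points. Finitely many of them therefore immerse a
neighborhood of $\overline\Omega$, and Theorem~\ref{thm:flow} gives (i).
\end{proof}

\begin{remarks}
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=2em]
\item The proof of (ii)$\Rightarrow$(i) uses the Steinness of $Z$ only to
obtain the immersion. It therefore also proves the extension of this
implication to immersed neighborhoods, given in \cite[Remarks~3.6(2)]{G},
without a local-to-global theorem for Steinness.

\item The function $e^{-F/2}/(1+F)$ also has bounded gradient with respect
to $\beta$, by Proposition~\ref{prop:volume}(b) and (c). Using it in place
of $e^{-F}$ improves \eqref{eq:boundary} to $e^{-F/2}\le C\delta(1+F)$.
Separating the cases $F\le-2\log\delta$ and $F>-2\log\delta$, we obtain
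\[
\omega(t)^n\ge\frac{t^n\beta^n}{C\,\delta^2(\log\delta)^2}
\qquad\text{where }\delta<\tfrac12 .
\]
This is the growth rate that Mok--Yau derive from pseudoconvexity for the
Einstein metric. Here it follows from completeness of the flow.
\end{enumerate}
\end{remarks}

\end{document}
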